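\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}

\newcommand{\con}{{\rm con}}
\newcommand{\res}{{\rm res}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}

\title{The exact strength of the entropy gap for coded shift spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kucherenko, Schmoll and Wolf proved that a coded shift has a unique measure of maximal entropy if its concatenation entropy exceeds its residual entropy. We determine the strength of this hypothesis. We characterize the pairs, consisting of a loop graph and a subshift, that occur as the concatenation part and the residual part of a coded shift. In particular, a loop graph has a symbolic compactification with no new invariant measures if and only if it is positive recurrent. Consequently the gap implies no rate of mixing, and a question of Kucherenko, L\'opez and Wolf has a negative answer. On the other hand, on every coded shift the strongly positive recurrent potentials are uniformly open and dense among the potentials with a pressure gap. Finally, the shift spaces that have a gap for some generating set do not form an analytic set, and the coded shifts form a complete analytic set.
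\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\cG$ be a countable set of words over a finite alphabet, and let $X_\con$ be the set of their bi-infinite concatenations. The closure $X=X(\cG)$ of $X_\con$ is a \emph{coded shift} in the sense of Blanchard and Hansel \cite{BH}. We call $\cG$ \emph{unambiguous} if each point of $X_\con$ can be cut into generators in only one way. Every coded shift has such a generating set \cite{BPR}. In this case $X_\con$ is a copy of a countable state Markov shift, the \emph{loop shift} of $\cG$, whose thermodynamic formalism is classical. That formalism says nothing about the \emph{residual set} $X_\res=X\setminus X_\con$.

Let $h_\con$ and $h_\res$ be the suprema of the entropies of the invariant measures carried by $X_\con$ and by $X_\res$. Kucherenko, Schmoll and Wolf \cite{KSW} proved that the \emph{entropy gap}
\begin{equation}\label{eq:gap}
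h_\con>h_\res
\end{equation}
makes the loop shift positive recurrent and gives $X$ a unique measure of maximal entropy, described by an explicit formula.

The earlier criteria of Climenhaga and Thompson \cite{CT}, Climenhaga \cite{Cl} and Pavlov \cite{Pa} count words: they require the subwords of the generators to have less than full entropy. Climenhaga showed that such conditions lead to \emph{strong} positive recurrence, and hence to exponential mixing. Condition \eqref{eq:gap} refers only to measures. It holds for some generating sets that violate the counting criteria \cite[Theorem C]{KSW}, but this does not exclude that another generating set of the same shift satisfies them. Kucherenko, L\'opez and Wolf \cite[Section 1.4]{KLW} record as unknown whether, in the setting of \eqref{eq:gap}, the generators must grow at a rate below $\htop(X)$. This amounts to asking whether the gap implies strong positive recurrence.

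This leaves three basic questions. Which concatenation sets and residual sets can occur together? Which statistical properties follow from the gap? Can the gap be recognized by counting words? We answer all three.

\subsection{Main results}
A \emph{length sequence} is a sequence $c=(c_n)_{n\ge1}$ of nonnegative integers that grows at most exponentially and has infinitely many nonzero terms. It describes the loop graph with $c_n$ loops of length $n$. Its entropy is
\[
h_c=\inf\Big\{t:\sum_n c_ne^{-tn}\le1\Big\}\in(0,\infty).
\]
Put $\lambda=e^{h_c}$ and $p_n=c_n\lambda^{-n}$. The sequence is \emph{positive recurrent} if $\sum p_n=1$ and $\kappa=\sum np_n<\infty$. We give the empty subshift entropy $-\infty$.

\begin{thma}
Let $c$ be a length sequence and let $Z$ be a subshift, possibly empty. The following are equivalent.
\begin{enumerate}
\item[(i)] There is an unambiguous generating set over some finite alphabet, with exactly $c_n$ words of length $n$ for every $n$, such that $Z\subset X_\res$ and every invariant measure on $X$ is carried by $X_\con\cup Z$.
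\item[(ii)] The sequence $c$ is positive recurrent, or $\htop(Z)\ge h_c$.
\end{enumerate}
\end{thma}

The implication from (i) to (ii) only reflects the existence of a measure of maximal entropy on $X$. The theorem says that there is no other restriction. The flexibility theorem \cite[Theorem A]{KSW} realizes a transitive $Z$ with a specially chosen sparse set of generators, whereas here the loop graph is prescribed as well.

The case $Z=\emptyset$ is a converse to the main theorem of \cite{KSW}. \emph{Every} positive recurrent loop graph occurs under \eqref{eq:gap}, even with a residual set that is null for all invariant measures. For comparison, Hochman \cite{Ho} classified mixing Markov shifts up to Borel isomorphism, discarding periodic points and null sets. Theorem A instead embeds the given loop shift by a one-block code and keeps all of its measures.

For an invariant measure $\mu$ and a function $\psi$ write
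\[
C_\psi(n)=\int\psi\cdot(\psi\circ\sigma^n)\,d\mu-\Big(\int\psi\,d\mu\Big)^2 .
\]

\begin{thmb}
Let $\rho_n>0$ tend to zero. There is a mixing coded shift $X=X(\cG)$, with $\cG$ unambiguous, that has the following properties.
\begin{enumerate}
\item[(i)] The set $X_\res$ is null for every invariant measure. Hence every H\"older potential has a unique equilibrium state.
\item[(ii)] The measure of maximal entropy is mixing, but $\limsup_n|C_\psi(n)|/\rho_n=\infty$ for some $\psi$ that depends on one coordinate.
\item[(iii)] $\limsup_n\frac1n\log|\{g\in\cG:|g|=n\}|=\htop(X)$.
\end{enumerate}
\end{thmb}

Part (iii) answers the question in \cite{KLW} negatively. Part (ii) does not depend on the generating set. For $\rho_n=1/n$ it shows that $X$, with the zero potential, satisfies the hypotheses of none of \cite[Theorems 1.1, 1.4, 1.6--1.8]{Cl}, since each of these yields exponential mixing up to a period. In particular, the subwords of the generators have full entropy for \emph{every} uniquely decipherable generating set of $X$. So the gap applies to shift spaces, and not merely to presentations, that those theorems do not cover.

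The next result shows that this behavior is exceptional. For $\phi\in C(X)$ let $P(\phi)$ be the pressure, and let $P_\res(\phi)$ be its analogue for measures carried by $X_\res$. The pressure of the generators is
\begin{gather*}
P_\cG(\phi)=\limsup_{n\to\infty}\frac1n\log Z_n(\phi),\\
Z_n(\phi)=\sum_{g\in\cG,\ |g|=n}\exp\Big(\sup_{[g]}S_n\phi\Big).
\end{gather*}
Define
\begin{align*}
\cU(\cG)&=\{\phi\in C(X):P_\res(\phi)<P(\phi)\},\\
\cS(\cG)&=\{\phi\in\cU(\cG):P_\cG(\phi)<P(\phi)\}.
\end{align*}
The set $\cU(\cG)$ was introduced in \cite{BDWY}. H\"older potentials in $\cS(\cG)$ are strongly positive recurrent. They therefore have exponential decay of correlations up to a period, satisfy the central limit theorem, and have locally analytic pressure (see Section \ref{sec:prelim}). The potentials treated in \cite[Theorem 4]{KSW} all belong to $\cS(\cG)$.

\begin{thmc}
Let $\cG$ be unambiguous, and give $C(X)$ the uniform norm.
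\begin{enumerate}
\item[(i)] A potential lies in $\cU(\cG)$ if and only if all equilibrium states of all sufficiently close potentials are carried by $X_\con$.
\item[(ii)] The set $\cS(\cG)$ is open and dense in $\cU(\cG)$.
\item[(iii)] Density fails in every H\"older norm, and a change of generating set does not restore it. There is a mixing coded shift $X=X(\cG)$ with $\cU(\cG)=C(X)$ on which no potential of sufficiently small H\"older norm lies in $\cS(\cH)$, for any unambiguous generating set $\cH$ of $X$.
\end{enumerate}
\end{thmc}

Part (ii) is a counterpart of the genericity theorem of Cyr and Sarig \cite{CS} for countable Markov shifts. They perturb the weight of a single state. That is not possible here, because the position of a generator need not depend continuously on the point of $X$.

For the last result, give the subshifts over a fixed alphabet the Hausdorff metric. A criterion of the form ``there exist countably many sets of words satisfying certain counting conditions'' defines an analytic subset of this space.

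\begin{thmd}
Fix an alphabet with at least six letters.
\begin{enumerate}
\item[(i)] The set of subshifts that have an unambiguous generating set with $h_\con>h_\res$ is not analytic.
\item[(ii)] The set of coded shifts is complete analytic with respect to Borel reductions. In particular, it is not Borel.
\end{enumerate}
\end{thmd}

Thus no criterion of the above form is equivalent to the existence of a gap. Also, being coded cannot be expressed by any Borel condition on the language. We do not determine the exact projective class of the set in (i).

Our constructions build on two existing ideas. Placing concatenations of short generators inside long ones comes from the proof of \cite[Theorem C]{KSW}. Obtaining unambiguity from matched brackets comes from the Dyck shift \cite{Kr,Pa}, and was used by Hedges \cite{He} to give a presentation with $\cU(\cG)=\emptyset$. What we add is control of the nesting, which allows exponentially many generators of each length without creating residual measures.

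Section \ref{sec:prelim} collects the facts that we quote. Theorems A and B are proved in Section \ref{sec:real}, and Theorem C(i) and (ii) in Section \ref{sec:generic}. Section \ref{sec:trees} constructs a family of shifts that gives Theorems C(iii) and D(i). Section \ref{sec:coded} proves Theorem D(ii).

\section{Preliminaries}\label{sec:prelim}

Subshifts are two-sided and have finite alphabets. We write $\cL_n(X)$ for the words of length $n$ in $X$, and $W^*$ for the finite concatenations of words from $W$. A \emph{measure} is an invariant Borel probability measure. Put $F_\phi(\mu)=h(\mu)+\int\phi\,d\mu$, so that $P(\phi)=\sup_\mu F_\phi(\mu)$. The supremum of the empty set is $-\infty$. We use the metric $2^{-\min\{|i|:x_i\ne y_i\}}$, and write $H(t)=-t\log t-(1-t)\log(1-t)$.

Entropy is upper semicontinuous on a subshift. Hence equilibrium states exist, and any limit of equilibrium states of potentials $\phi_n\to\phi$ is an equilibrium state of $\phi$. Moreover, the equilibrium states of $\phi$ are exactly the subgradients of $P$ at $\phi$ \cite[Theorem 9.15]{Wa}.

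A Borel set whose shifts are pairwise disjoint is null for every measure. We call such a set \emph{wandering}. We also use the fact that Birkhoff averages converge almost everywhere along intervals that contain $0$ and whose lengths tend to infinity.

Let $\cG$ be unambiguous. A \emph{cut} of $x\in X_\con$ is a coordinate at which a generator of its decomposition begins. Let $E$ be the set of points of $X_\con$ with a cut at $0$, and let $\llbracket g\rrbracket\subset E$ consist of those whose generator at $0$ is $g$. These sets are Borel, and $X_\con$ is Borel conjugate to the loop shift by a one-block code \cite[Sections 4 and 5]{KSW}. We quote three facts.

\begin{enumerate}
\item[(L1)] If $\cG$ has length sequence $c$, then $h_\con=h_c$. This supremum is attained if and only if $c$ is positive recurrent. It is then attained only by the \emph{$\cG$-Bernoulli measure}, under which successive generators are independent and $\mu(\llbracket g\rrbracket)=\lambda^{-|g|}/\kappa$. See \cite{Gu}, \cite[Corollary 2]{KSW} and \cite[Theorem C]{KLW}.
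\item[(L2)] A H\"older potential on $X$ has at most one equilibrium state carried by $X_\con$. This is the uniqueness theorem of Buzzi and Sarig \cite{BS}, applied to the loop shift after the usual reduction to one-sided potentials \cite{Da}.
\item[(L3)] For H\"older $\phi\in\cS(\cG)$, the lift of $\phi$ to the loop shift is strongly positive recurrent, and all ergodic measures with $F_\phi>P_\res(\phi)$ lift. By \cite[Theorem 1.3]{Cl}, the equilibrium state has exponential decay of correlations up to a period and satisfies the central limit theorem. Also, $t\mapsto P(\phi+t\psi)$ is analytic near $0$ for each H\"older $\psi$.
\end{enumerate}
Fact (L3) explains the meaning of $\cS(\cG)$ and is not used in the proofs.

\section{Realization of Concatenation and Residual Sets}\label{sec:real}

We begin with the positive recurrent case. The long generators will imitate typical concatenations of shorter ones, so that their limit points are again concatenations.

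\begin{proposition}\label{prop:pr}
Let $c$ be positive recurrent, let $Z$ be a possibly empty subshift, and let $\theta_n>0$ tend to zero. There is a generating set $\cG$ as in Theorem A(i), and a function $\psi$ of one coordinate, such that the $\cG$-Bernoulli measure satisfies
\begin{equation}\label{eq:corr}
\sum_{j=0}^{n-1}|C_\psi(j)|\ge\theta_n n^2p_n\qquad\text{for all large }n.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: counting.}
Take $c_n$ abstract labels of length $n$ for each $n$. A \emph{string} is a finite sequence of labels, and its length is the sum of their lengths. There are $u_\ell\lambda^\ell$ strings of length $\ell$, where $u_\ell\le1$ is the renewal sequence of $(p_n)$. Fix $d$ with $c_d>0$. By the renewal theorem \cite[Chapter XIII]{Fe}, $u_\ell\ge3/(4\kappa)$ for all large multiples $\ell$ of $d$.

Choose $L\ge d$ with $\sum_{n>L}np_n\le1/(8\kappa)$. Call a string of length $\ell$ \emph{good} if its labels of length greater than $L$ have total length at most $\ell/2$. The sum of this total length over all strings of length $\ell$ is
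\[
\lambda^\ell\sum_{n>L}\sum_{i=0}^{\ell-n}u_i\,np_n\,u_{\ell-i-n}\le\frac{\ell\lambda^\ell}{8\kappa}.
\]
So at most $\lambda^\ell/(4\kappa)$ strings are not good. Hence there is a multiple $\ell_0$ of $d$ such that, for every multiple $\ell\ge\ell_0$ of $d$, there are at least $\lambda^\ell/(2\kappa)$ good strings of length $\ell$.

\emph{Step 2: the generators.}
Let $\ell(n)$ be the largest multiple of $d$ not exceeding $\max\{\ell_0,\min\{n^{1/3},\theta_n^{-1/4}\}\}$. Then $\ell(n)\to\infty$. Writing $\ell=\ell(n)$, put
\[
q=q(n)=\Big\lfloor\frac{n-3\ell-4}{2\ell+2}\Big\rfloor .
\]
Choose $n_0\ge\max\{L,\ell_0^3\}$ so that $q\ge2$ and $4^q\ge\lambda^{5\ell+5}$ for all $n>n_0$.

Generators of length at most $n_0$ are called \emph{short}. We write them with private letters, each used exactly once. Let $\gamma$ be a short generator of length $d$. Fix an integer $K\ge8\kappa\lambda$. The alphabet also contains the letters of $Z$, two brackets, and the \emph{separators}
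\[
*,\quad +_1,\dots,+_K,\quad -_1,\dots,-_K .
\]
All these letters are distinct.

We define the \emph{long} generators by induction on their length $n>n_0$. Replacing labels by the generators already defined turns the good strings of length $\ell=\ell(n)$ into a set $W$ of words. Distinct strings give distinct words, because a concatenation can be decoded by matching brackets and reading private letters. Count the letters $+_i$ in each word of $W$, and let $t$ be a median of this count. Let $W^+$ and $W^-$ consist of the words with count at least $t$ and at most $t$, respectively. Each of these sets has at least $\lambda^\ell/(4\kappa)$ elements.

Choose a word $z(n)\in\cL_{\ell(n)}(Z)$. Since $\ell(n)\to\infty$, we can arrange that every word of $Z$ occurs in $z(n)$ for some $n>n_0$ with $c_n>0$. If $Z$ is empty, put $z(n)=\gamma^{\ell/d}$. Consider the words
\begin{equation}\label{eq:long}
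\big[\ \gamma^{\ell/d}\ *\ w_1m_1\ w_2m_2\cdots w_{2q}m_{2q}\ z(n)\ *^{\,s}\ \gamma^{s'}\ \big].
\end{equation}
For $i\le q$ we take $w_i\in W^+$ and $m_i\in\{+_1,\dots,+_K\}$. For $i>q$ we take $w_i\in W^-$ and $m_i\in\{-_1,\dots,-_K\}$. The integers $s$ and $s'$ are determined by $1\le s\le d$ and
\[
s+s'd=n-2\ell-3-2q(\ell+1)\in[\ell+1,3\ell+2].
\]
Thus the words \eqref{eq:long} have length $n$, and $s'd\ge\ell$. Their number is at least
\[
\Big(\frac{K\lambda^\ell}{4\kappa}\Big)^{2q}\ge4^q\lambda^{2q(\ell+1)}\ge4^q\lambda^{n-5\ell-5}\ge\lambda^n\ge c_n .
\]
Take any $c_n$ of them as generators.

Call $\gamma^{\ell/d}$, the $w_i$, $z(n)$ and $\gamma^{s'}$ the \emph{fields} of \eqref{eq:long}. A long generator $g$ has the following properties.
\begin{enumerate}
\item[(P1)] Its brackets are balanced, and the first one is matched with the last one.
\item[(P2)] At least half of its positions lie in no long generator properly contained in $g$.
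\item[(P3)] Each field has length at least $\ell(|g|)$, and is either a concatenation of generators or a word of $Z$.
\end{enumerate}
By (P1), the long generators in the decomposition of a point of $X_\con$ are delimited by its outermost matched brackets. The private letters determine the remaining cuts. So $\cG$ is unambiguous. Every word of $Z$ occurs in a generator, and every generator contains a letter outside the alphabet of $Z$. Therefore $Z\subset X_\res$.

\emph{Step 3: the invariant measures.}
Let $\mu$ be ergodic. We show that $\mu(X_\con\cup Z)=1$. A \emph{block} of $x\in X$ is an occurrence of a long generator. By (P1), any two blocks are nested or disjoint.

Suppose that $x$ has a left bracket at some coordinate, and approximate $x$ by concatenations. In each of them this bracket begins a long generator. If the lengths of these generators are unbounded, then the bracket is followed in $x$ by $\gamma\gamma\gamma\cdots$. The set of points with such a bracket at $0$ is wandering. If the lengths are bounded, then the bracket begins a block of $x$. Right brackets are treated in the same way. So almost surely every bracket is an endpoint of a block.

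The event that $0$ lies in infinitely many blocks is invariant. Suppose that it has full measure. Choose $L'$ so that $0$ lies in a block of length at most $L'$ with probability greater than $1/2$. Apply the ergodic theorem along the blocks containing $0$. It shows that more than half of the positions of some block of length greater than $L'$ lie in blocks of length at most $L'$. This contradicts (P2). So almost surely every block lies in a maximal block.

Fix a point $x$ with these two properties. Call a coordinate \emph{exposed} if it lies in no block. Suppose that $i<j$ are exposed, that both carry separators, and that some letter between them is not a separator. Take a concatenation $x'$ that agrees with $x$ on a large interval around $[i,j]$. The brackets between $i$ and $j$ are matched among themselves. So $i$ and $j$ have the same smallest enclosing block $g$ in $x'$, and a field of $g$ lies between them. By (P3), $\ell(|g|)<j-i$, which bounds $|g|$ in terms of $j-i$. If the interval of agreement is large enough, then $g$ is also a block of $x$. This is impossible because $i$ is exposed.

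Thus the exposed separators form at most one run, and runs of separators have length at most $d$. The set of points whose first exposed separator is at $0$ is wandering. We may therefore assume that $x$ has no exposed separator.

Exhaust $\bZ$ by increasing intervals $I$ that are unions of exposed coordinates and maximal blocks. In a concatenation that agrees with $x$ on $I$, this interval either is enclosed by no larger block or lies within a single field. So $x|_I$ is either a word of $Z$, or a concatenation of generators apart from an incomplete short generator at each end. These two cases use disjoint alphabets, so the same case occurs for all $I$. Hence $x\in Z$ or $x\in X_\con$.

\emph{Step 4: correlations.}
Let $\mu$ be the $\cG$-Bernoulli measure. Let $\psi(x)=1$ if $x_0$ is one of the letters $+_i$, and $\psi(x)=0$ otherwise. Fix $n>n_0$ and put
\[
b=\lfloor q/2\rfloor,\qquad m=b(\ell+1),\qquad D=S_m\psi-(S_m\psi)\circ\sigma^{q(\ell+1)} .
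\]
In \eqref{eq:long}, the word $w_im_i$ contains at least $t+1$ letters counted by $\psi$ when $i\le q$, and at most $t$ when $i>q$. So $D(x)\ge b$ whenever the decomposition of $x$ has a generator of length $n$ in which one of $w_1,\dots,w_b$ begins at $0$. These points have measure $bp_n/\kappa$. Therefore
\[
\frac{b^3p_n}{\kappa}\le\int D^2\,d\mu\le4\operatorname{Var}(S_m\psi)\le8m\sum_{j=0}^{n-1}|C_\psi(j)| .
\]
Since $b\sim n/(4\ell)$ and $\ell\to\infty$, the last sum is at least $n^2p_n/\ell^4$ for large $n$. For large $n$ we also have $\ell^{-4}\ge\theta_n$. This proves \eqref{eq:corr}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume (i), and suppose that $c$ is not positive recurrent. By (L1), an ergodic measure of maximal entropy on $X$ is not carried by $X_\con$. So it is carried by $Z$, and $\htop(Z)=\htop(X)\ge h_c$.

Assume (ii). In view of Proposition \ref{prop:pr} we may suppose that $\htop(Z)\ge h_c$. Then $|\cL_n(Z)|\ge\lambda^n$ for all $n$. Write the generators of length at most $2$ with private letters. Introduce $K\ge\lambda^2$ different left brackets and one right bracket. For $n\ge3$ there are at least $\lambda^n\ge c_n$ words consisting of a left bracket, a word of $\cL_{n-2}(Z)$, and the right bracket. Choose $c_n$ of them, in such a way that every word of $Z$ occurs in some generator.

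This set is unambiguous, and $Z\subset X_\res$. A point of $X$ that contains only letters of $Z$ belongs to $Z$. A point in which other letters occur infinitely often in both directions belongs to $X_\con$. By Poincar\'e recurrence, the remaining points form a null set for every measure.
\end{proof}

\begin{proof}[Proof of Theorem B]
Index $\rho_n$ from $n=0$, and put $\bar\rho_n=\frac1n\sum_{j<n}\rho_j$. Then $\bar\rho_n\to0$. Choose increasing integers $n_k\ge k^2+3$ with $\bar\rho_{n_k}\le64^{-k}$. Put
\[
c'_{n_k}=\lceil4^{-k}2^{n_k}/n_k\rceil,
\]
and $c'_n=0$ for all other $n$. Then $0<\sum c'_n2^{-n}<1/2$. So there is a binary expansion
\[
1-\sum_n c'_n2^{-n}=\sum_n\varepsilon_n2^{-n}\qquad\text{with }\varepsilon_1=1 .
\]
The sequence $c_n=c'_n+\varepsilon_n$ is positive recurrent with $\lambda=2$, and $n_kp_{n_k}\ge4^{-k}$.

Apply Proposition \ref{prop:pr} with $Z=\emptyset$ and $\theta_n=\bar\rho_n^{1/2}$. Part (i) follows from (L2), and part (iii) follows from the formula for $c'_{n_k}$. Since $c_1>0$, both $X$ and its measure of maximal entropy are mixing. Finally, for $n=n_k$ with $k$ large, \eqref{eq:corr} gives
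\[
\frac1n\sum_{j<n}|C_\psi(j)|\ge4^{-k}\bar\rho_n^{1/2}\ge2^k\bar\rho_n .
\]
So $|C_\psi(j)|/\rho_j$ is unbounded.
\end{proof}

\section{Generic Strong Positive Recurrence}\label{sec:generic}

In this section $\cG$ is any unambiguous generating set. Let $f(\mu)=\mu(E)$ be the frequency of cuts. Then $f(\mu)=0$ if and only if $\mu$ is carried by $X_\res$. Define
\[
P_\infty(\phi)=\lim_{\eta\downarrow0}\ \sup\{F_\phi(\mu):f(\mu)<\eta\}.
\]
The first lemma is analogous to the description of entropy at infinity for Markov shifts in \cite{ITV}.

\begin{lemma}\label{lem:infty}
We have $P_\infty(\phi)=\max\{P_\res(\phi),P_\cG(\phi)\}$. In particular, $\cS(\cG)=\{\phi:P_\infty(\phi)<P(\phi)\}$.
\end{lemma}

\begin{proof}
Clearly $P_\infty\ge P_\res$. If there are generators of length $n$, concatenate them independently with probabilities proportional to $\exp(\sup_{[g]}S_n\phi)$, and average over $n$ shifts. The oscillation of $S_n\phi$ on cylinders of length $n$ is $o(n)$. So the resulting measure $\mu_n$ satisfies
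\begin{equation}\label{eq:mun}
f(\mu_n)=\frac1n,\qquad F_\phi(\mu_n)\ge\frac1n\log Z_n(\phi)-o(1).
\end{equation}
Hence $P_\infty\ge P_\cG$.

Now let $t>\max\{P_\res(\phi),P_\cG(\phi)\}$, and choose $C$ with $\log Z_n(\phi)\le tn+C$ for all $n$. Suppose first that $\mu$ is carried by $X_\con$, and write $f=f(\mu)$. Regard the generator $g$ at $0$ as a random variable under $\mu(\cdot\mid E)$. Its mean length is $1/f$. Comparison with the geometric distribution shows that the entropy of $|g|$ is at most $H(f)/f$.

Given $|g|=n$, the entropy of $g$ plus the mean of $\sup_{[g]}S_n\phi$ is at most $\log Z_n(\phi)$. Abramov's formula therefore gives
\[
F_\phi(\mu)\le H(f)+f\,\mathbb E\log Z_{|g|}(\phi)\le t+Cf+H(f).
\]
The bound $F_\phi(\mu)\le t+Cf(\mu)+H(f(\mu))$ also holds for measures carried by $X_\res$. It then holds for all measures, because $F_\phi$ and $f$ are affine and $H$ is concave. Hence $P_\infty(\phi)\le t$.
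\end{proof}

Although $E$ need not be closed, its measure can be approximated from above by continuous potentials.

\begin{lemma}\label{lem:chi}
There are locally constant functions $\chi_N:X\to[0,1]$ such that $f(\mu)=\inf_N\int\chi_N\,d\mu$ for every measure $\mu$. In particular, $f$ is upper semicontinuous.
\end{lemma}

\begin{proof}
For $u\in\cL_N(X)$, choose $x^u\in X_\con\cap[u]$ with the largest possible number of cuts in $[0,N)$. On $[u]$ let $\chi_N$ equal this number divided by $N$. Then $\chi_N\ge\frac1NS_N\mathbf 1_E$, so $\int\chi_N\,d\mu\ge f(\mu)$.

Let $\hat x^u\in X\times\{0,1\}^\bZ$ be the point $x^u$ with its cuts marked. Let $\nu$ be a limit point of
\[
\sum_{u\in\cL_N(X)}\mu([u])\,\frac1N\sum_{i=0}^{N-1}\delta_{\sigma^i\hat x^u}.
\]
Then $\nu$ is invariant and has first marginal $\mu$. The $\nu$-probability of a mark at $0$ is a limit point of $\int\chi_N\,d\mu$.

On the support of $\nu$, consecutive marks delimit a generator. By recurrence, almost every point with a mark at $0$ has infinitely many marks in both directions, and so projects into $E$. Hence the probability of a mark at $0$ is at most $\mu(E)$.
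\end{proof}

\begin{proof}[Proof of Theorem C(i) and (ii)]
The functionals $P$, $P_\res$ and $P_\infty$ are each $1$-Lipschitz or identically $-\infty$. So $\cU(\cG)$ and $\cS(\cG)$ are open. All equilibrium states of a potential in $\cU(\cG)$ are carried by $X_\con$. This gives one direction of (i).

For the other direction, suppose that $P_\res(\phi)=P(\phi)$, and let $\varepsilon>0$. Choose $\mu$ carried by $X_\res$ with $F_\phi(\mu)>P(\phi)-\varepsilon/2$. Then $\mu$ is an $\varepsilon/2$-subgradient of $P$ at $\phi$. The Br\o ndsted--Rockafellar theorem \cite{BR}, used as in \cite{Is}, gives a potential $\phi'$ and a subgradient $\mu'$ at $\phi'$ with
\[
\|\phi'-\phi\|\le\varepsilon,\qquad\|\mu'-\mu\|\le1/2 .
\]
So $\mu'$ is an equilibrium state of $\phi'$ with $\mu'(X_\res)\ge1/2$. This proves (i).

Suppose that (ii) fails. By Lemma \ref{lem:infty} there is a nonempty open set $V\subset\cU(\cG)$ on which $P_\infty=P$. Let $V_k$ be the set of potentials in $V$ all of whose equilibrium states satisfy $f<1/k$. It is open because $f$ is upper semicontinuous.

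We claim that $V_k$ is dense in $V$. Let $\phi\in V$ and let $\varepsilon>0$ be small. Since $P_\infty(\phi)=P(\phi)$, Lemma \ref{lem:chi} provides a measure $\nu$ and an integer $N$ with
\[
F_\phi(\nu)>P(\phi)-\frac{\varepsilon}{2k},\qquad\int\chi_N\,d\nu<\frac1{2k}.
\]
Put $\phi'=\phi-\varepsilon\chi_N$. Every equilibrium state $\mu$ of $\phi'$ satisfies
\[
P(\phi)-\varepsilon\int\chi_N\,d\mu\ge F_{\phi'}(\mu)\ge F_{\phi'}(\nu)>P(\phi)-\frac\varepsilon k .
\]
Thus $f(\mu)\le\int\chi_N\,d\mu<1/k$. So $\phi'\in V_k$, and $\|\phi'-\phi\|\le\varepsilon$. This proves the claim.

By Baire's theorem some potential in $V$ belongs to every $V_k$. Its equilibrium states have $f=0$, and so are carried by $X_\res$. This contradicts $V\subset\cU(\cG)$.
\end{proof}

\section{Coded Shifts Indexed by Trees}\label{sec:trees}

Enumerate the finite sequences of natural numbers as $s_1,s_2,\dots$, listing each sequence after its proper initial segments. A \emph{tree} is a set $T$ of such sequences that is closed under taking initial segments. It is \emph{well-founded} if it has no infinite branch. The trees that are not well-founded form a complete analytic set, so the well-founded ones do not form an analytic set \cite[Section 27.A]{Ke}.

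Given $T$, write $j\prec k$ if $s_k\in T$ and $s_j$ is a proper initial segment of $s_k$. This is a partial order, and $j\prec k$ implies $j<k$. The predecessors of any $k$ form a chain. There is an infinite chain if and only if $T$ is not well-founded.

Use the alphabet $\cA=\{0,1,\mathtt a,\mathtt b,\mathtt c,\mathtt d\}$. Put $r_k=10^{2^k}$ and $N_k=r_k^2$, and define the \emph{markers}
\[
\sL_k=\mathtt a\,0^{r_k-2}\,\mathtt b,\qquad\sR_k=\mathtt c\,0^{r_k-2}\,\mathtt d .
\]
Let $\cG_0=\{0,1\}$. For $j\ge1$, a \emph{$j$-block} is an occurrence of a word of $\cG_j$. Inductively, let $\cG_k$ consist of all words $\sL_kw\sR_k$ of length $N_k$ such that $w\in(\cG_0\cup\dots\cup\cG_{k-1})^*$ and
\begin{equation}\label{eq:cover}
\begin{gathered}
\text{for each $1\le j<k$ with $j\not\prec k$,}\\
\text{the $j$-blocks in $w$ cover at most $2^{-j}N_k$ positions.}
\end{gathered}
\end{equation}
We call $w$ the \emph{interior} of the block. Put $\cG_T=\bigcup_k\cG_k$ and $X_T=X(\cG_T)$. This shift is mixing because $0$ is a generator.

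In a concatenation, each of the letters $\mathtt a,\mathtt b,\mathtt c,\mathtt d$ belongs to a marker, and the marker determines its index. This gives the next two properties for concatenations. They are local, so they hold throughout $X_T$.
\begin{enumerate}
\item[(B1)] Every $\sL_k$ begins a $k$-block, and every $\sR_k$ ends one.
\item[(B2)] Two distinct blocks are disjoint, or one lies in the interior of the other.
\end{enumerate}
The decomposition of a concatenation consists of its maximal blocks and the remaining binary letters. So $\cG_T$ is unambiguous.

Call a point \emph{nested} if $0$ lies in infinitely many of its blocks. This property is invariant. An occurrence of $\mathtt a,\mathtt b,\mathtt c$ or $\mathtt d$ that is not part of a marker is adjacent to an infinite run of zeros, and such an occurrence at $0$ defines a wandering event. Hence, for every measure, almost every point is nested or lies in $X_\con$. Let $\alpha_j(\mu)$ be the probability that $0$ lies in a $j$-block. By the Borel--Cantelli lemma,
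\begin{equation}\label{eq:BC}
\sum_j\alpha_j(\mu)<\infty\quad\Longrightarrow\quad\mu(X_\con)=1 .
\end{equation}

\begin{lemma}\label{lem:wf}
If $T$ is well-founded, then every measure on $X_T$ is carried by $X_\con$.
\end{lemma}

\begin{proof}
Otherwise some ergodic $\mu$ is carried by nested points. By \eqref{eq:BC}, the set $J=\{j:\alpha_j(\mu)>2^{-j}\}$ is infinite. Take a generic point, and let $k_1<k_2<\cdots$ be the indices of the blocks containing $0$. The proportion of the $k_i$-block that is covered by $j$-blocks tends to $\alpha_j(\mu)$ as $i\to\infty$. So by \eqref{eq:cover}, each $j\in J$ satisfies $j\prec k_i$ for all large $i$. Any two elements of $J$ therefore have a common successor, and $J$ is an infinite chain. This is a contradiction.
\end{proof}

For $\phi\in C(\cA^\bZ)$ put
\[
\delta(\phi)=\sum_{i\in\bZ}\sup\{|\phi(x)-\phi(y)|:\ x_l=y_l\text{ for all }l\ne i\}.
\]
A H\"older function on $X_T$ extends to $\cA^\bZ$ with the same H\"older constant. So every potential of sufficiently small H\"older norm has an extension with $\delta(\phi)\le1/3$.

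\begin{lemma}\label{lem:surgery}
Let $T$ be any tree and let $\delta(\phi)\le1/3$. Every equilibrium state $\mu$ of $\phi|_{X_T}$ satisfies $\alpha_j(\mu)\le4^{-j-1}$ for all $j$. In particular, $\mu$ is carried by $X_\con$.
\end{lemma}

\begin{proof}
Fix $j$, and overwrite both markers of every $j$-block by arbitrary binary words. This turns a word of $\cG_j$ into a concatenation of generators of smaller index. It leaves all blocks of other indices in their positions. By induction on $k>j$, it turns a word of $\cG_k$ into a word of $\cG_k$. The operation thus preserves $X_\con$. Since it is local, it also preserves $X_T$.

Let $x$ have law $\mu$, and overwrite with independent fair bits. Call the result $x'$ and its law $\mu'$. Let $\eta\in\{0,1\}^\bZ$ mark the first positions of the $j$-blocks of $x$. These have frequency $\beta=\alpha_j(\mu)/N_j$, and the overwritten positions have frequency $2r_j\beta$. The pair $(x',\eta)$ determines both $x$ and the bits used. Therefore
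\[
h(\mu)+2r_j\beta\log2\le h(\mu')+H(\beta).
\]
Moreover, $|\int\phi\,d\mu'-\int\phi\,d\mu|\le2r_j\beta\,\delta(\phi)$. Since $F_\phi(\mu')\le F_\phi(\mu)$ and $\log2>2/3$, we obtain
\[
\tfrac23r_j\beta\le H(\beta)\le\beta\log(e/\beta)
\]
whenever $\beta>0$. Hence $\alpha_j(\mu)\le r_j^2e^{1-2r_j/3}\le4^{-j-1}$. The last assertion follows from \eqref{eq:BC}.
\end{proof}

Together with (L1), this shows that every $X_T$ has a unique measure of maximal entropy, and that this measure is $\cG_T$-Bernoulli.

\begin{lemma}\label{lem:full}
If $\delta(\phi)\le1/3$, then $\lim_kN_k^{-1}\log Z_{N_k}(\phi)=P(\phi)$ on $X_T$.
\end{lemma}

\begin{proof}
The upper bound follows from the definition of pressure. Let $\mu$ be an ergodic equilibrium state, and put $n=N_k-2r_k$. By Lemma \ref{lem:surgery}, $\mu$ is carried by $X_\con$. So there is $R$, independent of $k$, such that with probability at least $3/4$ there are cuts in both $[0,R]$ and $[n-R,n]$.

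By Lemma \ref{lem:surgery} and Markov's inequality, with probability at least $1-\sum_j2^{-j-2}=3/4$ the $j$-blocks cover at most $2^{-j}n$ positions of $[0,n)$ for every $j$. The Shannon--McMillan--Breiman and Birkhoff theorems now give at least $e^{nh(\mu)-o(n)}$ different words $x[0,n)$, where $x$ has both of these properties and $S_n\phi(x)\ge n\int\phi\,d\mu-o(n)$.

For each of them, choose such a point $x$ and two such cuts. Replace the letters of $x[0,n)$ outside the two cuts by zeros. The resulting word $w$ is a concatenation of generators shorter than $N_k$, and it satisfies \eqref{eq:cover}. So $\sL_kw\sR_k\in\cG_k$. Each $w$ arises from at most $6^{2R}$ words. Changing the ends and adding the markers alters the Birkhoff sum by $o(n)$. Hence $Z_{N_k}(\phi)\ge e^{nP(\phi)-o(n)}$.
\end{proof}

The next lemma transfers information from $\cG_T$ to every other generating set.

\begin{lemma}\label{lem:pump}
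Let $\cH$ be any generating set of $X_T$. In a decomposition of a point into words of $\cH$, no word of length less than $r_k$ lies in the interior of a $k$-block.
\end{lemma}

\begin{proof}
Suppose that $u$ is such a word, and repeat it twice, keeping the coordinates to its left fixed. The new point is again in $X_T$. The left marker of the block has not moved. So by (B1) there is a copy of $\sR_k$ in the old position. There is also a copy of $\sR_k$ shifted to the right by $|u|<r_k$. These copies cannot overlap, since $\mathtt c$ occurs in $\sR_k$ only as its first letter.
\end{proof}

\begin{proof}[Proof of Theorem C(iii)]
Let $T$ be well-founded and let $X=X_T$. Then $\cU(\cG_T)=C(X)$ by Lemma \ref{lem:wf}. Suppose that $\delta(\phi)\le1/3$. Let $\mu_{N_k}$ be the measure from \eqref{eq:mun}, carried by concatenations of words of $\cG_k$. By Lemma \ref{lem:full}, $F_\phi(\mu_{N_k})\to P(\phi)$.

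Let $\cH$ be any unambiguous generating set of $X$. Consider the $\cH$-decomposition, if there is one, of a concatenation of words of $\cG_k$. By Lemma \ref{lem:pump}, each of its words either has length at least $r_k$ or meets one of the markers $\sL_k,\sR_k$. So the frequency of $\cH$-cuts under $\mu_{N_k}$ is at most
\[
\frac1{r_k}+\frac{2r_k}{N_k}=\frac3{r_k}.
\]
Hence $P_\infty(\phi)=P(\phi)$ for $\cH$. By Lemma \ref{lem:infty}, $\phi\notin\cS(\cH)$.
\end{proof}

\begin{lemma}\label{lem:if}
If $T$ is not well-founded, then $h_\res=\htop(X_T)$ for every generating set of $X_T$.
\end{lemma}

\begin{proof}
In a nested point, every finite interval lies in the interiors of blocks of arbitrarily large index. By Lemma \ref{lem:pump}, nested points are therefore residual for every generating set. It remains to find measures of almost full entropy that are carried by nested points.

Take a chain $k_1\prec k_2\prec\cdots$ and fix $m$. Put $W_m=\cG_{k_m}$. For $i>m$ let $W_i$ consist of all words $\sL_{k_i}w\sR_{k_i}$ of length $N_{k_i}$ with $w\in W_{i-1}^*$. Such words exist because $N_{k_{i-1}}$ divides both $N_{k_i}$ and $r_{k_i}$. If $j\not\prec k_i$, then $j\ne k_{i-1}$ and $j\not\prec k_{i-1}$. So \eqref{eq:cover} passes from $W_{i-1}$ to $W_i$, and $W_i\subset\cG_{k_i}$.

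Let $\nu_i$ be obtained by concatenating words of $W_i$ independently and uniformly, and averaging over shifts. Put $\tau_l=\prod_{i>l}(1-2/r_{k_i})$, so that $\tau_l\to1$. For $m\le l\le i$ we have
\[
h(\nu_i)\ge\tau_m\frac{\log|\cG_{k_m}|}{N_{k_m}},\qquad\alpha_{k_l}(\nu_i)\ge\tau_l .
\]
Entropy is upper semicontinuous and each $\alpha_j$ is continuous. So any limit point $\nu$ of $(\nu_i)$ satisfies the same inequalities for all $l\ge m$. Since $\alpha_{k_l}(\nu)\to1$, the measure $\nu$ is carried by nested points. By Lemma \ref{lem:full} with $\phi=0$, the lower bound for $h(\nu)$ tends to $\htop(X_T)$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem D(i)]
Each $\cG_k$ depends on only finitely many nodes of $T$. So for every word $u$, the set of trees $T$ for which $u$ occurs in $X_T$ is open. Hence $T\mapsto X_T$ is Borel. By Lemmas \ref{lem:wf} and \ref{lem:if}, the shift $X_T$ has an unambiguous generating set with $h_\con>h_\res$ if and only if $T$ is well-founded. Borel preimages of analytic sets are analytic, and the set of well-founded trees is not analytic.
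\end{proof}

\section{The Class of Coded Shifts}\label{sec:coded}

Fix a tree $T$ and its order $\prec$. We define words $g_k$ over $\{0,1,\mathtt a,\mathtt b\}$ and finite sets $C_k$. Put $C_0=\{1\}$. For $k\ge1$, let $v_1,\dots,v_p$ list, in lexicographic order, the nonempty words of length at most $k$ in $C_0^*\cup\dots\cup C_{k-1}^*$. Put
\[
g_k=\mathtt a\,0^k\,v_1\,0^k\,v_2\cdots0^k\,v_p\,0^k\,\mathtt b,\qquad C_k=\{1,g_k\}\cup\{g_j:j\prec k\}.
\]
Let $Y_T$ be the closure of $\bigcup_kX(C_k)$. As before, $T\mapsto Y_T$ is Borel.

Every word of $Y_T$ occurs in $g_k$ for all large $k$. In particular, $Y_T$ is mixing and has dense periodic points. No $v_i$ begins or ends with $0$. So in a concatenation of the words $1$ and $g_j$, each letter $\mathtt a$ followed by exactly $k$ zeros begins an occurrence of $g_k$. It follows that any two occurrences of words $g_j$ are nested or disjoint.

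\begin{lemma}\label{lem:runs}
Suppose that all runs of zeros in $y\in Y_T$ have length at most $m$. Then there is a chain $J\subset\{1,\dots,m\}$ such that $y$ is a concatenation of words from $\{1\}\cup\{g_j:j\in J\}$.
\end{lemma}

\begin{proof}
Let $u$ be a subword of $y$. Its extension in $y$ by $m+1$ letters on each side occurs in a word of some $C_k^*$. In that word, recursively replace each $g_l$ with $l>m$ by its defining expression. The result consists of pieces $\mathtt a0^l$, $0^l$ and $0^l\mathtt b$ with $l>m$, and of stretches between them. Each stretch is a concatenation of words from $C_{k'}\cap\{1,g_1,\dots,g_m\}$ for a single $k'$.

If $u$ met one of the pieces, its extension would contain $m+1$ consecutive zeros. So $u$ lies in one stretch. There are only finitely many chains $J\subset\{1,\dots,m\}$, so one of them serves for all subwords of $y$. The bi-infinite concatenations of a finite set of words form a closed set, and the lemma follows.
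\end{proof}

\begin{proof}[Proof of Theorem D(ii)]
The condition that the language of $X$ is the set of subwords of $\cH^*$ is Borel in the pair $(X,\cH)$. So the coded shifts form an analytic set. It suffices to show that $Y_T$ is coded if and only if $T$ is not well-founded.

If $k_1\prec k_2\prec\cdots$, put $\cH=\{1,g_{k_1},g_{k_2},\dots\}$. Every finite subset of $\cH$ lies in some $C_{k_i}$, so $X(\cH)\subset Y_T$. Every word of $Y_T$ occurs in some $g_{k_i}$, so equality holds.

Conversely, suppose that $Y_T=X(\cH)$. For $y$ as in Lemma \ref{lem:runs}, let $J(y)$ be the set of $j$ such that some occurrence of $g_j$ in $y$ lies in no occurrence of a longer $g_i$. By the lemma, $J(y)$ is a chain.

Let $w,w'\in\cH^*$ each contain a nonzero letter, and consider the periodic points
\[
y_N=(w^Nw'^N)^\infty\in Y_T .
\]
Their runs of zeros have length at most $|w|+|w'|$. So the words $g_j$ that occur in $y_N$ have length bounded independently of $N$. For large $N$, a maximal occurrence of $g_j$ in $w^\infty$ reappears far from both ends of $w^N$, and is therefore maximal in $y_N$. The same holds for $w'$. Thus $J(w^\infty)\cup J(w'^\infty)$ is contained in the chain $J(y_N)$.

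It follows that the union of all the sets $J(w^\infty)$ is a chain. Each $g_k$ occurs in some $w\in\cH^*$, and then $J(w^\infty)$ contains an index $j\ge k$. So the chain is infinite, and $T$ is not well-founded.
\end{proof}

\end{document}
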